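# Localization by Symplectically Adjoint Maps and the Local Normality of All Hadamard States on Curved Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a suitable cut-off on a symplectic space, equal to its own symplectic adjoint and bounded in the classical energy norms, gives rise to a localization of arbitrary states on the Weyl algebra. Classical energy inequalities pass to the localized states up to an additive constant. We apply this to the Klein-Gordon field on an arbitrary globally hyperbolic spacetime and prove that all Hadamard states, quasifree or not, are locally quasiequivalent. Nothing is assumed about correlation functions beyond the second. It is even enough that the two-point function differ from a Hadamard two-point function by an element of $H^s_{\rm loc}$ with $s>5/2$, and this fails for $s=5/2$. Furthermore, the Hadamard states whose energy near the base of a diamond is at most $E$ restrict to a norm-precompact set of states on that diamond. The information they can store there is bounded by a constant times $(1+E)^{3/4}$, and the exponent is optimal.

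## 1 Introduction

The first half of this paper concerns a question about the canonical commutation relations. A state with finite expected particle number is given by a density matrix in Fock space. Suppose, however, that a state is under control only on a subspace of the symplectic space, and may be arbitrarily singular elsewhere. Is its restriction to a slightly smaller subspace still given by a density matrix? For quasifree states this can be decided by the criterion of Araki and Yamagami [1]. That criterion says nothing about other states.

We use the setting and a continuity result of Verch [30]. He describes the one-particle scalar product as the *purification* of the classical energy scalar product, and shows that a pair of symplectically adjoint maps which is bounded in the energy norm is also bounded in the one-particle norm. Thus cut-offs and Cauchy evolutions, for which classical estimates are available, can be used in the quantum theory.

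To localize states, we construct from a cut-off two maps $V,V'$, each its own symplectic adjoint, with $V^2+V'^2=1$. They leave a given state unchanged on the smaller subspace and exchange it for the vacuum outside the larger one. We then show that the quantum energy of the resulting state is controlled by a purely classical energy estimate for $V$.

The application is to the Klein-Gordon equation

$$P\varphi:=(\nabla^a\nabla_a+r)\varphi=0 \tag{1.1}$$

on a globally hyperbolic spacetime, with $r$ smooth and real. There are two standard ways of selecting the physical states of this field. One requires the two-point function to be of Hadamard form. The other is the requirement of Haag, Narnhofer and Stein [16] that all physical states be locally quasiequivalent. Verch [29,30] proved that the *quasifree* Hadamard states satisfy this requirement. The Hadamard condition makes sense for general states, however, and to our knowledge it has remained open whether it implies local quasiequivalence for them. We prove that it does. We also determine the exact Sobolev regularity needed for this conclusion, and obtain a quantitative version in which the only input is the locally averaged energy density.

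Chapter 2 contains the abstract construction, which is summarized in Theorem 2.4. In Chapter 3, Section 3.1 fixes the notation and Section 3.2 reviews earlier work. Section 3.3 introduces the classes of states and their energy. Section 3.4 verifies the hypotheses of Chapter 2 for the Klein-Gordon field, and Section 3.5 contains the main result, Theorem 3.4. Two standard arguments are placed in the appendices.

## 2 Localization of States by Symplectically Adjoint Maps

Let $(S,\sigma)$ be a symplectic space. Its Weyl algebra $\mathcal A[S]$ is generated by unitaries with $W(x)W(y)=e^{-i\sigma(x,y)/2}W(x+y)$. A scalar product $\nu$ *dominates* $\sigma$ if $|\sigma(x,y)|^2\le4\nu(x,x)\nu(y,y)$. Its *polarizator* $R_\nu$ is the operator on the $\nu$-completion of $S$ defined by $\sigma(x,y)=2\nu(x,R_\nu y)$.

We fix a dominating scalar product $\mu^E$, to be thought of as the classical energy. We assume that its polarizator $R$ is injective and that some power of $|R|$ is of trace class. Let $\mu:=\mu^E(\,\cdot\,,|R|\,\cdot\,)$ be the purification of $\mu^E$ [9,30], and let $H$ be the $\mu$-completion of $S$. Write $R=J|R|$ and $\varepsilon:=|R|^{-1}$. Then $J$ is an orthogonal operator on $H$ with $J^2=-1$. It commutes with the selfadjoint operator $\varepsilon\ge1$, and

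$$\sigma(x,y)=2\mu(x,Jy),\qquad \mu^E(x,y)=\mu(x,\varepsilon y). \tag{2.1}$$

We choose an orthonormal basis $(e_k)$ of the real Hilbert space $H$ with $\varepsilon e_k=\varepsilon_ke_k$, $\varepsilon_k$ non-decreasing, and $e_{2k}=Je_{2k-1}$. For $s\in\mathbb R$ we put $\|x\|_s^2:=\mu(\varepsilon^sx,\varepsilon^sx)$. Thus $\|\cdot\|_{1/2}$ is the energy norm. We assume that $S$ consists of all $x\in H$ for which all these norms are finite.

A linear map of $S$ is *of order zero* if it is bounded for each $\|\cdot\|_s$. It is *smoothing* if it is bounded from $\|\cdot\|_{-s}$ to $\|\cdot\|_s$ for each $s$. The smoothing maps are of trace class and form an ideal in the algebra of maps of order zero. Bilinear forms are identified with operators by means of $\mu$.

The *symplectic adjoint* $V^+$ of a map $V$ is defined by $\sigma(Vx,y)=\sigma(x,V^+y)$. For $V$ of order zero it is given by

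$$V^+=J^{-1}V^*J, \tag{2.2}$$

where $V^*$ is the $\mu$-adjoint. In particular $J^+=-J$, and $V^+$ is smoothing if $V$ is.

Verch's theorem [30, Thm. 2.2(b)] states the following. If $V$ and $V^+$ are bounded for a dominating scalar product $\nu$, then they are bounded for $\nu(\,\cdot\,,|R_\nu|^t\,\cdot\,)$, $0\le t\le2$, with bounds depending only on the given ones. We use it in this form.

**Lemma 2.1** *If $V$ and $V^+$ are bounded for the norms $\|\cdot\|_{k+1/2}$, $k=0,1,2,\dots$, then both are of order zero.*

*Proof.* Put $a=k+1/2$. The scalar product $\nu$ of $\|\cdot\|_a$ dominates $\sigma$, and $|R_\nu|=\varepsilon^{-2a}$. The quoted theorem gives boundedness for $\|\cdot\|_s$, $|s|\le a$. $\Box$

A state $\omega$ on the Weyl algebra of $S$, or of a symplectic subspace, is said to *have second moments* if all the functions $t\mapsto\omega(W(tx))$ are $C^2$. In its GNS representation one then has $W(tx)=e^{it\Phi(x)}$ with $\Phi(x)$ selfadjoint. The cyclic vector $\Omega$ lies in the domain of $\Phi(x)$. Differentiation of the Weyl relations shows that $x\mapsto\Phi(x)\Omega$ is real-linear and that

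$$\langle\Phi(x)\Omega,\Phi(y)\Omega\rangle=\mu(x,y)+B_\omega(x,y)+\tfrac i2\sigma(x,y) \tag{2.3}$$

with a real symmetric form $B_\omega$. The vacuum $\omega_\mu(W(x))=e^{-\mu(x,x)/2}$ has $B_{\omega_\mu}=0$. We write $\pi_\mu$ for its irreducible representation on the Fock space $\mathcal F$, and $\mathbf H$ for the second quantization of $\varepsilon$.

Let $B$ be a smoothing symmetric form, and let $q$ be a symmetric form which is bounded for some $\|\cdot\|_s$. We define

$$\langle q,B\rangle:=\frac14\sum_{j,k}q(Je_j,Je_k)\,B(e_j,e_k). \tag{2.4}$$

The series converges absolutely. By (2.1),

$$\langle q,B\rangle=q(u,u)\qquad\text{if}\quad B(x,y)=\sigma(x,u)\sigma(y,u),\ \ u\in S. \tag{2.5}$$

Every smoothing symmetric $B$ is a rapidly convergent linear combination of such forms, so (2.5) determines the pairing. The number $\langle q,B_\omega\rangle$ is the expectation value in $\omega$ of the normal ordered quantization of $q$.

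The next statement is well known, cf. [4, Thm. 5.2.14]. A proof is included in Appendix A.

**Lemma 2.2** *Let $\omega$ be a state on $\mathcal A[S]$ with second moments. If $B_\omega$ is of trace class, there is a unique density matrix $\rho$ on $\mathcal F$ with $\omega={\rm Tr}(\rho\,\pi_\mu(\cdot))$. If $B_\omega$ is smoothing, then ${\rm Tr}(\rho\mathbf H)=\langle\mu^E,B_\omega\rangle$.*

A symmetric form $q$ will be called *almost invariant* if it is bounded for some $\|\cdot\|_s$ and $q-q(J\cdot,J\cdot)$ is smoothing. An inequality between such forms survives quantization up to a constant.

**Proposition 2.3** *Let $q\ge0$ be almost invariant. For every state $\omega$ on $\mathcal A[S]$ with second moments and smoothing $B_\omega$,*

$$\langle q,B_\omega\rangle\ \ge\ -\tfrac18\,\|q-q(J\cdot,J\cdot)\|_{\rm tr}.$$

*Proof.* Let $H_n$ be the span of $e_1,\dots,e_{2n}$, which is $J$-invariant. Let $B_n$ be the operator on $H_n$ representing $B_\omega$. Define $Q\ge0$ on $H_n$ by $\mu(x,Qy)=\frac14q(Jx,Jy)$, and put $Y:=Q^{1/2}$, $Y':=J^{-1}YJ$. By (2.3),

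$$0\le\sum_{j=1}^{2n}\big\|\big(\Phi(Ye_j)-i\Phi(YJe_j)\big)\Omega\big\|^2=2\,{\rm Tr}\,Q+2\,{\rm Tr}(QB_n)+\sum_{j=1}^{2n}\sigma(Ye_j,YJe_j).$$

The last sum equals $2\,{\rm Tr}(YJYJ)=-2\,{\rm Tr}(YY')$. Hence

$${\rm Tr}(QB_n)\ \ge\ -\tfrac12{\rm Tr}\,(Y-Y')^2\ \ge\ -\tfrac12\|Y^2-Y'^2\|_{\rm tr},$$

where the second step is the Powers-Størmer inequality [24]. The operator $Y^2-Y'^2$ represents the restriction of $\frac14(q(J\cdot,J\cdot)-q)$ to $H_n$, and restriction does not increase the trace norm. Finally, ${\rm Tr}(QB_n)$ is a partial sum of (2.4), so it tends to $\langle q,B_\omega\rangle$. $\Box$

**Theorem 2.4** *Let $\chi=\chi^+$ and $\kappa=\kappa^+$ be maps of order zero such that $(1-\kappa)[J,\chi]$ is smoothing. Let $S_1$ be a symplectic subspace containing $\chi S+\kappa S$, and put*

$$S_0:=\{x\in S:\ \chi x=x,\ \kappa x=0\}.$$

*Then there are a map $V=V^+$ of order zero, a smoothing form $K$, and an affine map $\omega\mapsto\omega'$ from states on $\mathcal A[S_1]$ to states on $\mathcal A[S]$, with the following properties.*

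*(a) $VS\subset S_1$. Moreover $Vx=x$ for $x\in S_0$, and $Vx=0$ if $\chi x=\kappa x=0$.*

*(b) $\omega'(W(x))=\omega(W(x))$ for $x\in S_0$.*

*(c) If $\omega$ has second moments, so has $\omega'$, and*

$$B_{\omega'}=B_\omega(V\cdot,V\cdot)+K. \tag{2.6}$$

*In particular, $\omega'$ is given by a density matrix $\rho_\omega$ on $\mathcal F$ whenever $B_\omega(V\cdot,V\cdot)$ is of trace class.*

*(d) Let $q$ be almost invariant, and suppose that*

$$\mu^E(Vu,Vu)\le C\,q(u,u),\qquad u\in S. \tag{2.7}$$

*Then there is a constant $C'$ such that*

$${\rm Tr}(\rho_\omega\mathbf H)\le C\,\langle q,B_\omega\rangle+C'$$

*for all states $\omega$ on $\mathcal A[S]$ with second moments and smoothing $B_\omega$. Here $\rho_\omega$ is formed from the restriction of $\omega$ to $\mathcal A[S_1]$.*

*Remarks.* (i) Mixing a field with a second copy of itself is a familiar device, see e.g. [10,11]. Here two requirements have to be met at once. The mixing must be strictly local, so that (a) and (b) hold exactly. It must also commute with $J$ so accurately that it creates only a finite number of particles. The correction term in (2.8) below achieves this.

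(ii) Proposition 2.3 is an abstract quantum energy inequality. Its proof by a sum of squares is related to Fewster's argument in [13]. For lower bounds on quadratic Hamiltonians see also [6].

*Proof of Theorem 2.4.* Put

$$X_0:=\tfrac12(\chi-J\chi J),\qquad D:=X_0-\chi=-\tfrac12[J,\chi]J,\qquad X:=\chi+\kappa D\kappa. \tag{2.8}$$

These maps are of order zero, and each is its own symplectic adjoint. The map $X_0$ commutes with $J$, so $X_0^*=X_0$ by (2.2). By hypothesis $(1-\kappa)D$ is smoothing, and hence so is its symplectic adjoint $D(1-\kappa)$. Therefore

$$X_0-X=(1-\kappa)D+\kappa D(1-\kappa)$$

is smoothing. Now define, by power series,

$$V:=\sin(\tfrac\pi2X),\qquad V':=\cos(\tfrac\pi2X),$$

and define $V_0,V_0'$ in the same way from $X_0$. The series converge in operator norm for each $\|\cdot\|_s$. Thus all four maps are of order zero and equal to their symplectic adjoints. From

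$$X^n-X_0^n=\sum_{j=0}^{n-1}X^j(X-X_0)X_0^{n-1-j}$$

we see that the norm of $X^n-X_0^n$ from $\|\cdot\|_{-s}$ to $\|\cdot\|_s$ is at most $n\,c_s^n$. Consequently $V-V_0$ and $V'-V_0'$ are smoothing.

(a) We have $XS\subset S_1$, and $V$ is the product of $X$ and a map of $S$. Furthermore $Xx=x$ on $S_0$, and $Xx=0$ if $\chi x=\kappa x=0$. This gives the assertions, and also $V'x=0$ on $S_0$.

(b) Since $V^2+V'^2=1$, we have

$$\sigma(Vx,Vy)+\sigma(V'x,V'y)=\sigma(x,y).$$

Hence $W(x)\mapsto W(Vx)\otimes W(V'x)$ extends to a unital $*$-homomorphism of $\mathcal A[S]$ into $\mathcal A[S_1]\otimes\mathcal A[S]$. Let $\omega'$ be the pull-back of $\omega\otimes\omega_\mu$, that is,

$$\omega'(W(x)):=\omega(W(Vx))\,e^{-\mu(V'x,V'x)/2}. \tag{2.9}$$

For $x\in S_0$ the right hand side is $\omega(W(x))$.

(c) Differentiating (2.9) twice along a line gives (2.6) with $K=V^*V+V'^*V'-1$. The maps $V_0,V_0'$ are $\mu$-symmetric and their squares add up to $1$, so $K$ is smoothing. The last assertion follows from Lemma 2.2.

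(d) Put $q_V:=\mu^E(V\cdot,V\cdot)$. It differs by a smoothing form from $\mu^E(V_0\cdot,V_0\cdot)$, which is $J$-invariant. So $q_V$ is almost invariant. From $V=V^+$ and (2.5) we get $\langle\mu^E,B(V\cdot,V\cdot)\rangle=\langle q_V,B\rangle$ for all smoothing symmetric $B$. Lemma 2.2 and (2.6) now give

$${\rm Tr}(\rho_\omega\mathbf H)=\langle q_V,B_\omega\rangle+\langle\mu^E,K\rangle.$$

By (2.7) the almost invariant form $Cq-q_V$ is non-negative. Proposition 2.3 therefore bounds $\langle q_V,B_\omega\rangle-C\langle q,B_\omega\rangle$ from above, independently of $\omega$. $\Box$

## 3 The Local Structure of Arbitrary Hadamard States

### 3.1 The Klein-Gordon Field

Let $(M,g)$ be a smooth, connected, four-dimensional, globally hyperbolic spacetime with signature $(+---)$. Let $\Sigma$ be a smooth spacelike Cauchy surface. By [3] we may write

$$M=\mathbb R\times\Sigma,\qquad g=\beta\,dt^2-\gamma_t,\qquad \Sigma=\{t=0\}.$$

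The union of the causal future and the causal past of a set $N$ is denoted by $\mathcal J(N)$. We write $G\Subset G_1$ if $\overline G$ is a compact subset of $G_1$.

For open $G\subset\Sigma$ put $\mathcal D_G:=C_0^\infty(G,\mathbb R)\oplus C_0^\infty(G,\mathbb R)$, with the symplectic form

$$\sigma(u,v)=\int_\Sigma(u_0v_1-v_0u_1)\,d\eta_\Sigma .$$

Solutions of (1.1) are identified with their Cauchy data on $\Sigma$. Let $\Delta$ be the difference of the advanced and retarded Green operators of $P$. For test functions $h$ and smooth solutions $u$ one has $\int_Mhu\,d\eta=\pm\sigma(\Delta h,u)$, with a fixed sign.

The algebra of the field is $\mathcal A:=\mathcal A[\mathcal D_\Sigma]$. The local algebra $\mathcal A(\mathcal O)$ is generated by the $W(\Delta h)$ with $h\in C_0^\infty(\mathcal O,\mathbb R)$, see [12,30]. For the diamond $\mathcal O_G$, the interior of the domain of dependence of $G$, one has $\mathcal A(\mathcal O_G)=\mathcal A[\mathcal D_G]$. If $\mathcal O$ is relatively compact, then $\mathcal A(\mathcal O)\subset\mathcal A[\mathcal D_G]$ for some $G\Subset\Sigma$.

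### 3.2 Local Quasiequivalence and Phase Space: Earlier Results

Two representations are *quasiequivalent* if the correspondence between their operators extends to an isomorphism of the von Neumann algebras they generate. Two states are *locally quasiequivalent* if their GNS representations are quasiequivalent on $\mathcal A(\mathcal O)$ for every open, relatively compact $\mathcal O$.

Verch proved this property for quasifree Hadamard states in [29], and determined their local algebras in [30]. We shall need one of these results [30, Thm. 3.6(g)]: *in the GNS representation of a quasifree Hadamard state, $\mathcal A(\mathcal O_G)$ generates a factor if $G\Subset\Sigma$ has smooth boundary.* Junker and Schrohe [20] extended local quasiequivalence to quasifree adiabatic states of order $N>5/2$.

These proofs rest on [1] and are confined to quasifree states. Accordingly, the state spaces used in locally covariant quantum field theory are built from the quasifree Hadamard states [5,26]; see [21] for a review. For general Hadamard states, the singularities of the higher correlation functions are well understood [18,27]. That information does not determine a representation of the Weyl algebra, and we shall not use it.

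On a compact Cauchy surface, the normality of a general Hadamard state is essentially Lemma 2.2. The difficulty lies in the localization. The closest precedent known to us is the work of Glimm and Jaffe [15], who used local particle number estimates to show that the $\varphi^4$ vacuum in two-dimensional Minkowski space is locally Fock. Our strategy of deriving local normality from such an estimate goes back to them.

The size of phase space is usually measured by compactness conditions [17,7] involving a global Hamiltonian. For the Klein-Gordon field, a nuclearity condition of this type holds on ultrastatic spacetimes [28]. On general spacetimes, modular nuclearity is known for quasifree Hadamard states [22]. The compactness statement below involves neither a Hamiltonian of $(M,g)$ nor a modular operator. It refers only to the energy density near the region in question.

### 3.3 Hadamard States and Their Energy

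For a state $\omega$ on $\mathcal A$ with second moments, put

$$\Lambda_\omega(h,h'):=\langle\Phi(\Delta h)\Omega,\Phi(\Delta h')\Omega\rangle .$$

Fix the two-point function $\Lambda$ of a quasifree Hadamard state; such states exist by [14]. The wave front set of $\Lambda$ lies in $\mathcal N\times(-\mathcal N)$, where $\mathcal N$ is one of the two halves of the bundle of non-zero null covectors [25]. Moreover, $\Lambda$ is smooth at pairs of points which are not causally related.

**Definition 3.1** *A state $\omega$ on $\mathcal A$ with second moments is a* Hadamard state *if $\Lambda_\omega-\Lambda$ is given by a smooth function on $M\times M$. It is* of class $s$, *where $s\ge0$, if $\Lambda_\omega-\Lambda$ is given by an element of $H^s_{\rm loc}(M\times M)$.*

The choice of $\Lambda$ is immaterial. An adiabatic state of order $N$ in the sense of [20] is of class $s$ for all $s<N+3/2$.

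Fix a smooth unit timelike vector field $n^a$ and a constant $m>0$. The tensor $k^{ab}:=2n^an^b-g^{ab}$ is positive definite. For $f\in C_0^\infty(M,\mathbb R)$ the averaged classical energy is the form

$$q_f(u,v):=\frac12\int_Mf^2\,\big(k^{ab}\nabla_au\nabla_bv+m^2uv\big)\,d\eta . \tag{3.1}$$

For a Hadamard state we put

$$\mathcal E_f(\omega):=\frac12\int_Mf(p)^2\,\big[(k^{ab}\nabla_a\nabla'_b+m^2)(\Lambda_\omega-\Lambda)\big](p,p)\,d\eta(p), \tag{3.2}$$

where $\nabla'$ acts on the second argument. If $r=m^2$, this is the expected renormalized energy density $T_{ab}n^an^b$, averaged with $f^2$, up to a constant independent of $\omega$.

### 3.4 Localization in a Spatially Compact Spacetime

To apply Chapter 2 we transplant a bounded part of $M$ into a spacetime with compact Cauchy surfaces which is ultrastatic in the past. This is a variant of the deformation argument of [14,30].

**Proposition 3.2** *Let $U\subset M$ be open and relatively compact. There is a globally hyperbolic spacetime $\hat M=\mathbb R\times\hat\Sigma$ with $\hat\Sigma$ compact, and a potential $\hat r$, which coincide with $(M,g,r)$ on a region containing $U$ and a neighbourhood of $\mathcal J(\overline U)\cap\Sigma$. There is also a scalar product $\mu^E$ on $S:=\mathcal D_{\hat\Sigma}$, such that the following hold.*

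*(a) For $h\in C_0^\infty(U,\mathbb R)$, the solutions $\Delta h$ and $\hat\Delta h$ have the same Cauchy data at $t=0$.*

*(b) The assumptions of Chapter 2 are satisfied. The norm $\|\cdot\|_s$ is equivalent to that of $H^{s+1/2}(\hat\Sigma)\oplus H^{s-1/2}(\hat\Sigma)$, and $\varepsilon_k\ge ck^{1/3}$ with $c>0$.*

*(c) The vacuum $\omega_\mu$ is a Hadamard state on $\hat M$. Its two-point function $\hat\Lambda$ differs from $\Lambda$ by a smooth function on $U\times U$.*

*(d) Multiplication by a real smooth function on $\hat\Sigma$ is of order zero and is its own symplectic adjoint. If two such functions $\phi_1,\phi_2$ have disjoint supports, then $\phi_1J\phi_2$ is smoothing.*

*(e) For $f\in C_0^\infty(U,\mathbb R)$, the form $q_f$ on $S$ is almost invariant.*

*Proof.* Choose $T$ with $\overline U\subset(-T,T)\times\Sigma$. The set $\mathcal J(\overline U)\cap\{|t|\le T\}$ is compact. So it lies in $[-T,T]\times{\rm int}\,\Sigma_c$, for a compact connected domain $\Sigma_c\subset\Sigma$ with smooth, possibly empty, boundary. Embed $\Sigma_c$ in a closed three-manifold $\hat\Sigma$, for instance by doubling. Extend $\beta,\gamma_t,r$ from $[-T,T]\times\Sigma_c$ to $\mathbb R\times\hat\Sigma$ in such a way that $\beta=1$, $\gamma_t=\gamma_0$ and $r=1$ for $|t|\ge T+1$. The result is globally hyperbolic since $\hat\Sigma$ is compact.

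(a) In the slab $|t|\le T$, the advanced and retarded solutions of $Pu=h$ are supported in the common region. Extended by zero, they solve the same problems in $\hat M$. The claim follows by uniqueness.

(b) Let $A$ be $1$ minus the Laplacian of $(\hat\Sigma,\gamma_0)$, and put

$$\mu^E_-(u,v):=\tfrac12\big(\langle u_0,Av_0\rangle+\langle u_1,v_1\rangle\big).$$

For this scalar product one computes $\varepsilon=A^{1/2}\oplus A^{1/2}$ and $J(u_0\oplus u_1)=A^{-1/2}u_1\oplus(-A^{1/2}u_0)$. So (b) holds for $\mu^E_-$, by Weyl's law.

The Cauchy evolution $\mathcal T$ from $t=-T-2$ to $t=0$ is a symplectomorphism of $(S,\sigma)$, because both surfaces carry the metric $\gamma_0$. By the classical energy estimates, $\mathcal T$ and $\mathcal T^+=\mathcal T^{-1}$ are bounded on $H^{k+1}\oplus H^k$ for all integers $k\ge0$. By Lemma 2.1 they are bounded on the whole Sobolev scale. Hence

$$\mu^E:=\mu_-^E(\mathcal T^{-1}\cdot,\mathcal T^{-1}\cdot)$$

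also satisfies (b). From now on $\mu$, $J$ and $\varepsilon$ refer to $\mu^E$.

(c) For $t<-T-1$ the state $\omega_\mu$ is the ultrastatic ground state. It is therefore a Hadamard state on $\hat M$, by [14] and [30, Prop. 3.4(b)]. By (a), $\Lambda$ and $\hat\Lambda$ have the same antisymmetric part on $U\times U$. Their difference is thus symmetric, with wave front set in $\mathcal N\times(-\mathcal N)$. This set is disjoint from its image under exchange of the two arguments, so the difference is smooth.

(d) The first assertion follows from Lemma 2.1. Distinct points of $\hat\Sigma$ are not causally related, so by (c) the kernel of $\mu$ is smooth off the diagonal. Since $\sigma(x,Jy)=-2\mu(x,y)$, the same is true for the kernel of $J$.

(e) This is proved in Appendix B. $\Box$

Let now $G\Subset G_1\Subset U\cap\Sigma$ be open. Choose real functions $\chi_0,\chi,\chi_1\in C_0^\infty(G_1)$ with

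- $\chi_0=1$ on $G$,
- $\chi=1$ near ${\rm supp}\,\chi_0$,
- $\chi_1=1$ near ${\rm supp}\,\chi$.

Put $\kappa:=\chi_1-\chi_0$. Then

$$(1-\kappa)[J,\chi]=-\chi_0J(1-\chi)+(1-\chi_1)J\chi$$

is smoothing by (d). So Theorem 2.4 applies with $S_1=\mathcal D_{G_1}$, and $S_0\supset\mathcal D_G$.

The space $\mathcal D_{G_1}$ is common to $M$ and $\hat M$. Any state $\omega$ on $\mathcal A$ therefore restricts to $\mathcal A[S_1]$ and yields a state $\omega'$ on $\mathcal A[S]$. We call $\omega'$ the *localization of $\omega$ for the pair $(G,G_1)$*. It agrees with $\omega$ on $\mathcal A[\mathcal D_G]$.

**Proposition 3.3** *If $\omega$ is of class $s>5/2$, then $B_{\omega'}$ is of trace class. If $\omega$ is a Hadamard state, then $B_{\omega'}$ is smoothing.*

*Proof.* Let $\omega$ be of class $s$, and put $a:=s/2$. By Proposition 3.2(c), $F:=\Lambda_\omega-\hat\Lambda$ belongs to $H^s_{\rm loc}(U\times U)$.

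Choose a smooth function $\vartheta(t)$ which is $0$ for $t\le-\delta$ and $1$ for $t\ge\delta$. For $x\in\mathcal D_{G_1}$ let $u_x$ be the solution in $\hat M$ with data $x$, and put

$$\Gamma x:=P(\vartheta u_x)=[P,\vartheta]u_x .$$

For small $\delta$, all the $\Gamma x$ are supported in a fixed compact subset of $U$. The solution $\hat\Delta\Gamma x$ has data $\pm x$, with a fixed sign. By Proposition 3.2(a),

$$B_\omega(x,y)=F(\Gamma x,\Gamma y),\qquad x,y\in\mathcal D_{G_1}. \tag{3.3}$$

The Cauchy evolution is bounded on $H^{1-a}\oplus H^{-a}$, uniformly for $|t|\le\delta$. This is standard, and follows from Lemma 2.1 as above. Since $[P,\vartheta]$ is of first order and $L^2(\mathbb R,H^{-a}(\hat\Sigma))$ embeds continuously in $H^{-a}(\mathbb R\times\hat\Sigma)$, we get

$$\|\Gamma Vx\|_{H^{-a}}\le C\,\|x\|_{1/2-a},\qquad x\in S. \tag{3.4}$$

In local coordinates, $(1+|\xi|^2)^{a/2}(1+|\xi'|^2)^{a/2}\le(1+|\xi|^2+|\xi'|^2)^{s/2}$. So after multiplication by a cut-off, $F$ lies in the Hilbert space tensor product $H^a\otimes H^a$. That is, it defines a Hilbert-Schmidt form on $H^{-a}$. With (3.3) and (3.4) this gives

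$$B_\omega(V\cdot,V\cdot)=\varepsilon^{-b}Z\varepsilon^{-b},\qquad b:=(s-1)/2,$$

for a Hilbert-Schmidt operator $Z$ on $H$.

If $s>5/2$, then $4b>3$ and $\sum_k\varepsilon_k^{-4b}<\infty$. Hölder's inequality for Schatten norms, with exponents $4,2,4$, shows that the product is of trace class. For a Hadamard state $b$ is arbitrarily large, so the product is smoothing. In both cases (2.6) completes the proof. $\Box$

### 3.5 Local Quasiequivalence, Compactness and Information

Consider a finite ensemble of states $\omega_i$ with probabilities $p_i$, and put $\bar\omega:=\sum p_i\omega_i$. Its *Holevo information* in a region $\mathcal O$ is

$$I_{\mathcal O}:=\sum_ip_i\,\mathsf S\big(\omega_i|\mathcal A(\mathcal O),\ \bar\omega|\mathcal A(\mathcal O)\big),$$

where $\mathsf S$ is Araki's relative entropy. By the monotonicity of $\mathsf S$, it bounds the information about $i$ obtainable from any measurement in $\mathcal O$ [23].

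**Theorem 3.4** *Let $(M,g)$ be globally hyperbolic and $r$ smooth and real.*

*(a) Any two states on $\mathcal A$ of class $s>5/2$ are locally quasiequivalent. In particular, every Hadamard state, quasifree or not, is locally quasiequivalent to every quasifree Hadamard state.*

*(b) On $\mathbb R\times\mathbb T^3$ with the flat metric and $r=1$, there is a state of class $5/2$ which is not locally quasiequivalent to the vacuum.*

*In what follows, $G\Subset\Sigma$ is open and non-empty, and $f\in C_0^\infty(M,\mathbb R)$ has no zeros on $\overline G$. Constants may depend on these data and on the choices in Section 3.3, but not on the states.*

*(c) There are a representation $\pi$ of $\mathcal A(\mathcal O_G)$ on a Hilbert space $\mathcal F$, an operator $\mathbf H\ge0$ on $\mathcal F$ with*

$$\log{\rm Tr}\,e^{-\tau\mathbf H}\le C_0\,\tau^{-3},\qquad\tau>0, \tag{3.5}$$

*and an affine map $\omega\mapsto\rho_\omega$ from the Hadamard states to the density matrices on $\mathcal F$, such that*

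$$\omega|\mathcal A(\mathcal O_G)={\rm Tr}(\rho_\omega\pi(\cdot)),\qquad{\rm Tr}(\rho_\omega\mathbf H)\le C\,\mathcal E_f(\omega)+C'. \tag{3.6}$$

*(d) For each $E$, the restrictions to $\mathcal A(\mathcal O_G)$ of the Hadamard states with $\mathcal E_f\le E$ form a norm-precompact set. A weak\*-convergent net in this set converges in norm, and its limit is normal with respect to every Hadamard representation.*

*(e) For $E\ge0$, every finite ensemble of Hadamard states with $\sum p_i\mathcal E_f(\omega_i)\le E$ satisfies*

$$I_{\mathcal O_G}\le C_1(1+E)^{3/4}.$$

*For all large $E$ there is such an ensemble with $I_{\mathcal O_G}\ge c_1E^{3/4}$, where $c_1>0$.*

*Proof.* (a) Let $\mathcal O$ be open and relatively compact. Choose $G'\Subset G_1\Subset\Sigma$ such that $G'$ has smooth boundary and $\mathcal A(\mathcal O)\subset\mathcal B:=\mathcal A[\mathcal D_{G'}]$. Apply Proposition 3.2 with $U\supset\overline{G_1}$. These choices do not depend on the state.

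Let $\omega$ be of class $s>5/2$, and let $\omega'$ be its localization for $(G',G_1)$. By Proposition 3.3 and Lemma 2.2, $\omega'$ is given by a density matrix on $\mathcal F$. Hence $\omega|\mathcal B$ is normal with respect to $\pi_\mu$.

Next consider the vector $\pi_\omega(W(y))\Omega$, $y\in\mathcal D_\Sigma$. Choose $\psi\in C_0^\infty(G_1)$ with $\psi=1$ on $G'$. Then $\sigma(y,x)=\sigma(\psi y,x)$ for $x\in\mathcal D_{G'}$. So the state of this vector agrees on $\mathcal B$ with $\omega'(W(\psi y)^*\,\cdot\,W(\psi y))$, which is again $\pi_\mu$-normal.

The vectors which define $\pi_\mu$-normal functionals on $\mathcal B$ form a closed subspace, and the vectors just considered are total. Therefore $\pi_\mu(b)\mapsto\pi_\omega(b)$, $b\in\mathcal B$, extends to a normal $*$-homomorphism of $\pi_\mu(\mathcal B)''$ onto $\pi_\omega(\mathcal B)''$.

By the result quoted in Section 3.2, applied in $\hat M$, the algebra $\pi_\mu(\mathcal B)''$ is a factor. So the homomorphism is injective. Thus $\pi_\omega$ and $\pi_\mu$ are quasiequivalent on $\mathcal B$, and hence on $\mathcal A(\mathcal O)$. As $\pi_\mu$ does not depend on $\omega$, (a) follows.

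(b) Let $\mu$ and $\varepsilon$ belong to the ground state on $\mathbb R\times\mathbb T^3$. The modes have frequencies $\lambda_\xi=(1+|\xi|^2)^{1/2}$, $\xi\in\mathbb Z^3$. Put

$$\nu(\lambda):=\frac1{\lambda^3\log(1+\lambda)},$$

and let $\omega$ be the quasifree state with $B_\omega=2\nu(\varepsilon)$. The difference of the two-point functions of $\omega$ and the vacuum is a constant multiple of

$$\sum_\xi\nu(\lambda_\xi)\,\lambda_\xi^{-1}\cos(\lambda_\xi(t-t'))\,e^{i\xi\cdot(x-x')} .$$

It lies in $H^{5/2}_{\rm loc}$, because

$$\sum_\xi\lambda_\xi^{5}\,\nu(\lambda_\xi)^2\lambda_\xi^{-2}=\sum_\xi\frac1{\lambda_\xi^3\log^2(1+\lambda_\xi)}<\infty .$$

In $\omega$ the occupation numbers of the modes are independent. A mode of frequency $\lambda$ is occupied with probability $\nu(\lambda)/(1+\nu(\lambda))$. Since $\sum_\xi\nu(\lambda_\xi)=\infty$, infinitely many modes are occupied with probability one. This is impossible for a density matrix in Fock space. Finally, $\mathcal A(\mathcal O)=\mathcal A$ for the relatively compact region $\mathcal O=(-1,1)\times\mathbb T^3$.

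(c) Choose an open set $G_1$ with $G\Subset G_1\Subset\Sigma\cap\{f\ne0\}$. Let $U_0$ be a relatively compact open neighbourhood of ${\rm supp}\,f$. Choose open sets $G_2\Subset G_3\Subset\Sigma$ with $G_2\supset\mathcal J(\overline{U_0})\cap\Sigma$; in particular $G_1\subset G_2$. Apply Proposition 3.2 with $U\supset\overline{U_0}\cup\overline{G_3}$.

Let $\pi$ be the restriction of $\pi_\mu$, and let $\mathbf H$ be as in Chapter 2. The bound $\varepsilon_k\ge ck^{1/3}$ gives

$$\log{\rm Tr}\,e^{-\tau\mathbf H}=-\sum_k\log(1-e^{-\tau\varepsilon_{2k}})\le-\int_0^\infty\log\big(1-e^{-c\tau z^{1/3}}\big)\,dz=C_0\tau^{-3}.$$

For a Hadamard state $\omega$, let $\rho_\omega$ be the density matrix of its localization for $(G,G_1)$, and let $V$ be the corresponding map. Then $\rho_\omega$ is affine in $\omega$, and the first relation in (3.6) holds.

We next verify the classical estimate (2.7) with $q=q_f$. Choose $\psi\in C_0^\infty(G_1)$ with $\psi=1$ on ${\rm supp}\,\chi_1$. By Theorem 2.4(a), $Vu=V\psi u$. Since $V$ is of order zero,

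$$\mu^E(Vu,Vu)\le C\,\|\psi u\|^2_{H^1\oplus L^2}.$$

For small $\delta$, the causal set of ${\rm supp}\,\psi$ in $\hat M$ meets the slab $|t|\le\delta$ inside $[-\delta,\delta]\times G_1$, and $f^2$ has a positive lower bound there. The energy estimate in a domain of dependence gives

$$\|\psi u\|^2_{H^1\oplus L^2}\le C\int_{\{t\}\times G_1}\big(k^{ab}\nabla_au\nabla_bu+m^2u^2\big),\qquad|t|\le\delta .$$

Averaging over $t$ yields (2.7). The form $q_f$ is almost invariant by Proposition 3.2(e).

Theorem 2.4(d) concerns states on the whole of $\mathcal A[S]$, so we localize a second time. Let $\tilde\omega$ be the localization of $\omega$ for $(G_2,G_3)$. By Proposition 3.3, $B_{\tilde\omega}$ is smoothing. As $\tilde\omega$ agrees with $\omega$ on $\mathcal A[\mathcal D_{G_1}]$, we have $\rho_{\tilde\omega}=\rho_\omega$. Hence

$${\rm Tr}(\rho_\omega\mathbf H)\le C\,\langle q_f,B_{\tilde\omega}\rangle+C'', \tag{3.7}$$

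with $C''$ independent of $\omega$.

It remains to identify the pairing in (3.7). The form $(h,h')\mapsto B_{\tilde\omega}(\hat\Delta h,\hat\Delta h')$ is given by a smooth function $F$ on $\hat M\times\hat M$. The pairing $\langle q_f,B_{\tilde\omega}\rangle$ equals the right hand side of (3.2) with $F$ in place of $\Lambda_\omega-\Lambda$. Indeed, for the forms in (2.5) one has $F=u\otimes u$, and the general case follows by linearity and continuity.

If $h$ is supported in $U_0$, the data of $\Delta h$ lie in $\mathcal D_{G_2}$, where $\tilde\omega$ and $\omega$ agree. So $F=\Lambda_\omega-\hat\Lambda$ on $U_0\times U_0$. By Proposition 3.2(c), $\langle q_f,B_{\tilde\omega}\rangle$ differs from $\mathcal E_f(\omega)$ by a constant independent of $\omega$. Thus (3.7) gives (3.6).

(d) By (3.5), $\mathbf H$ has compact resolvent. Hence the density matrices obeying a fixed bound on ${\rm Tr}(\rho\mathbf H)$ form a compact set in trace norm. By (3.6), the restrictions in question lie in a norm-compact set of $\pi$-normal states. On a norm-compact set the weak\* and norm topologies coincide. The proof of (a), with $G\subset G'\Subset G_1$, shows that $\pi$ is quasiequivalent to the restriction of every Hadamard representation.

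(e) Put $\bar\rho:=\sum p_i\rho_{\omega_i}$. Monotonicity of the relative entropy and the Gibbs variational principle give, for all $\tau>0$,

$$I_{\mathcal O_G}\le\sum_ip_i\,\mathsf S(\rho_{\omega_i},\bar\rho)\le-{\rm Tr}(\bar\rho\log\bar\rho)\le\tau(CE+C')+C_0\tau^{-3}.$$

The choice $\tau=(1+E)^{-1/4}$ proves the upper bound.

For the lower bound, fix a coordinate cube in $G$ and a non-zero real bump function $b$ with small support. For $\ell\in\mathbb N$, place $\ell^3$ copies $b_j=b(\ell(\,\cdot-z_j))$ with disjoint supports in the cube. Put

$$x_j:=\ell b_j\oplus0,\qquad y_j:=0\oplus\ell^2b_j .$$

By scaling we have, uniformly in $\ell$ and $j$,

$$\|x_j\|^2_{H^1\oplus L^2}\le C\ell,\qquad\|y_j\|_0\le C,\qquad\sigma(x_j,y_j)\ge c>0,$$

while $\sigma(x_j,y_k)=0$ for $j\ne k$.

Let $\omega_0$ be the quasifree state with two-point function $\Lambda$. For $\alpha\in\{\pm1\}^{\ell^3}$ put

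$$x_\alpha:=\sum_j\alpha_jx_j,\qquad\omega_\alpha:=\omega_0\big(W(x_\alpha)^*\,\cdot\,W(x_\alpha)\big),$$

and give these states equal probabilities. They are Hadamard states. By the classical energy estimate,

$$\mathcal E_f(\omega_\alpha)=q_f(x_\alpha,x_\alpha)\le C\ell^4 .$$

The fields $\Phi(y_j)$ commute. In $\omega_\alpha$, the field $\Phi(y_j)$ is Gaussian with mean $\pm\alpha_j\sigma(x_j,y_j)$, the sign being fixed. Its variance does not depend on $\alpha$, and is bounded uniformly in $j$ and $\ell$ by Proposition 3.3. So the sign of $\Phi(y_j)$ determines $\alpha_j$ with an error probability bounded away from $1/2$.

The $\alpha_j$ are independent. The mutual information between $\alpha$ and the joint outcome is therefore at least the sum of the $\ell^3$ individual mutual informations. Hence $I_{\mathcal O_G}\ge c\ell^3$. Taking $\ell$ of the order of $E^{1/4}$ finishes the proof. $\Box$

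We close with some comments.

First, part (a) transfers the local results of [30, Thm. 3.6] to all states of class $s>5/2$, since these results are invariant under local isomorphisms. Thus local definiteness and the split property hold in the GNS representation of every Hadamard state. Regular diamonds with non-empty causal complement give the hyperfinite factor of type ${\rm III}_1$. The locally normal state spaces of [5,26] contain all Hadamard states on the Weyl algebra.

Second, in the terminology of [20], parts (a) and (b) say that adiabatic order $N>1$ suffices for local quasiequivalence, and that $N=1$ does not. This improves the condition $N>5/2$ of [20] even for quasifree states.

Third, the function $f$ may be supported in an arbitrarily small neighbourhood of $\overline G$. The estimates (c)–(e) hold however large the energy is elsewhere. Part (e) is an entropy bound in the spirit of [2,8], with the exponent of a radiation gas. Its constant depends on the geometry and on $f$, and we make no claim about its size.

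Finally, we have worked throughout with states on the Weyl algebra. We make no assertion about positive functionals on the polynomial field algebra which do not arise from such a state.

## Appendix

### Appendix A

*Proof of Lemma 2.2.* The vectors $e_{2k-1}$ and $e_{2k}=Je_{2k-1}$ span one mode. By (2.1), its number operator is

$$N_k=\tfrac14\big(\Phi(e_{2k-1})^2+\Phi(e_{2k})^2-2\big).$$

By (2.3), its expectation value is

$$n_k=\tfrac14\big(B_\omega(e_{2k-1},e_{2k-1})+B_\omega(e_{2k},e_{2k})\big)\ge0,$$

and $\sum n_k=\frac14{\rm Tr}\,B_\omega<\infty$.

By the Stone-von Neumann theorem, the restriction of $\omega$ to the first $j$ modes is given by a density matrix. Let $\rho_j$ be its tensor product with the vacuum of the remaining modes. For $l>j$, let $\Pi$ be the projection onto the vectors in which the modes $j+1,\dots,l$ are empty. Then

$${\rm Tr}(\rho_l(1-\Pi))\le\delta_j:=\sum_{k>j}n_k ,$$

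so that $\|\rho_l-\Pi\rho_l\Pi\|_{\rm tr}\le2\delta_j^{1/2}$. Moreover, $\rho_j-\Pi\rho_l\Pi$ is positive and has trace at most $\delta_j$. Thus $(\rho_j)$ converges in trace norm to a density matrix $\rho$.

We have $\omega(W(x))={\rm Tr}(\rho\,\pi_\mu(W(x)))$ for $x$ in the span of the $e_k$. Both sides are continuous for $\|\cdot\|_0$. For the left hand side this follows from the boundedness of $B_\omega$ and from

$$|\omega(W(x))-\omega(W(y))|\le\|\Phi(x-y)\Omega\|+\tfrac12|\sigma(y,x-y)| .$$

So the identity holds on $S$. Uniqueness follows from the irreducibility of $\pi_\mu$. Finally,

$${\rm Tr}(\rho\mathbf H)=\sum_k\varepsilon_{2k}n_k=\frac14\sum_k\varepsilon_kB_\omega(e_k,e_k),$$

which is $\langle\mu^E,B_\omega\rangle$ if $B_\omega$ is smoothing. $\Box$

### Appendix B

*Proof of Proposition 3.2(e).* By the energy estimate, $q_f$ is bounded for $\|\cdot\|_{1/2}$. Extend it complex-bilinearly, and put $u_\pm:=\frac12(u\mp iJu)$. Then

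$$q_f(u,v)-q_f(Ju,Jv)=2q_f(u_+,v_+)+2q_f(u_-,v_-).$$

For real $u,v$ the two terms on the right are complex conjugates. It suffices to show that the first is bounded for each norm $\|\cdot\|_{-s}$.

Let $u$ lie in the completion of $S$ for $\|\cdot\|_{-s}$. In the ultrastatic past of $\hat M$, the solution with data $u_+$ has the form $e^{itA^{1/2}}w$ with a distribution $w$. Its wave front set there lies in one half $\mathcal N_+$ of the null cone bundle, and this half does not depend on $u$. By propagation of singularities the same holds on all of $\hat M$.

The map $u\mapsto u_+$ is continuous into $\mathcal D'(\hat M)$. Each of the additional seminorms of Hörmander's space $\mathcal D'_{\mathcal N_+}$, evaluated on $u_+$, is an everywhere finite supremum of absolute values of continuous linear functionals of $u$. By the uniform boundedness principle, the map is continuous into $\mathcal D'_{\mathcal N_+}$.

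Since $\mathcal N_+\cap(-\mathcal N_+)=\emptyset$, the product of two elements of $\mathcal D'_{\mathcal N_+}$ is defined and sequentially continuous [19, Sec. 8.2]. Differentiation preserves this space. Hence the integral (3.1) defines $q_f(u_+,v_+)$ as a continuous, and therefore bounded, bilinear form for $\|\cdot\|_{-s}$. $\Box$
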